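\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\title{\bf Tachyon-Free Superstring Vacua from Conformal Sigma Models on $T^{p,q}$ Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider type II strings on the $T^{p,q}$ spaces with NS-NS flux described by the Guadagnini--Martellini--Mintchev coset. We construct the modular invariant GSO-projected spectrum and find all of its tachyons, exactly in $\alpha'$. The critical backgrounds $AdS_3\times T^{p,q}\times T^2$ and $R^{1,3}\times R_\phi\times T^{p,q}$ preserve no supersymmetry. They are nevertheless free of tachyons at tree level, except for ten pairs $(p,q)$ which we list. The analysis extends to torus bundles over $S^2\times S^2$. These are tachyon-free for every bundle and all values of the homogeneous moduli precisely when the ratio of the two $SU(2)$ levels lies between 11 and 12 or is at least 13.
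\end{abstract}

\section{Introduction}

Most string backgrounds which are both highly symmetric and exactly solvable owe their stability to supersymmetry. Without it, a conformal sigma model of the right central charge need not give a stable vacuum, since one of its infinitely many modes may be a tachyon. It is therefore useful to have non-supersymmetric examples in which this question can be settled for the whole string spectrum.

Natural candidates are the circle bundles $T^{p,q}$ over $S^2\times S^2$ with
\begin{gather}
ds^2=\frac{\alpha'}{4}\Big[k_1\,d\Omega_1^2+k_2\,d\Omega_2^2+\frac{p'}{p}\,\xi^2\Big],\qquad
H=\frac{\alpha'}{4}\,\xi\wedge(p'\omega_1-q'\omega_2),\label{bg}\\
\xi=2dy+p\cos\theta_1d\phi_1+q\cos\theta_2d\phi_2,\qquad k_1=pp',\quad k_2=qq',\quad pq'=qp'.\nonumber
\end{gather}
Here $y\sim y+2\pi$, and $d\Omega_i^2$, $\omega_i$ are the metrics and area forms of unit spheres. The positive integers $(p,q)$ are Chern numbers, not necessarily coprime, and $(p',q')$ are flux quanta. Exchanging the spheres and T-dualizing the fibre if necessary, we take $p\le q$ and $p\le p'$. World-sheet supersymmetry requires $k_i\ge2$. The curvature is small for large $p'$.

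Pando Zayas and Tseytlin \cite{pzt} obtained (\ref{bg}) from the coset model of Guadagnini, Martellini and Mintchev (GMM) \cite{gmm}; their parameter $Q$ is our $q/p$. They verified conformal invariance to two loops and formed the critical background $W_{4,2}\times T^{p,q}$. That background is not supersymmetric and its stability was not examined. As we shall see, it also has closed timelike curves. The modular invariant of the bosonic coset was later given by Quella and Schomerus \cite{qs}. The integrability of the model and its RG flow among invariant couplings were studied in \cite{abl,lt}, and the same geometry reappeared as a Bismut Ricci flat space in \cite{pr}.

Tachyon-free NS-NS backgrounds without supersymmetry are known from marginal deformations of supersymmetric ones. For linear dilaton throats they were found in \cite{iks,hno}. Our method extends that of Itzhaki, Kutasov and Seiberg \cite{iks}, who identified the dangerous states for a single deformed $SU(2)$. For deformations of $AdS_3\times S^3\times T^4$ and $AdS_3\times S^3\times S^3\times S^1$, stable and unstable regions were found in supergravity \cite{egm,el}, and one such family has recently been given a world-sheet description \cite{eg}. Other non-supersymmetric $AdS_3$ vacua appear in \cite{brs,egmr}. We know of no stability analysis of strings on (\ref{bg}).

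We shall replace $W_{4,2}$ by a causal space-time and prove the following statements. They are exact in $\alpha'$ and hold for all values of the flux.
\begin{itemize}
\item[(i)] Type II strings on $AdS_3\times T^{p,q}\times T^2$ and on $R^{1,3}\times R_\phi\times T^{p,q}$ preserve no supersymmetry. They have a tachyon if and only if $(p,q)$ is one of
\begin{equation}
(1,1),\ (1,2),\ (1,3),\ (2,2),\ (2,3),\ (2,4),\ (2,5),\ (2,6),\ (2,7),\ (3,3).\label{ten}
\end{equation}
\item[(ii)] The $T^{p,q}$ model has no relevant deformation allowed by the GSO projection if and only if $p\ge4$, or $p=3$ and $q\ge6$.
\item[(iii)] For the GMM models on torus bundles over $S^2\times S^2$ defined in section 2, tachyons obey the exact criterion (\ref{crit}), and up to exchange of the spheres only seven multiplets can satisfy it. For $k_2\ge k_1$, all these models are tachyon-free at all values of their moduli if and only if
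\begin{equation}
11\le k_2/k_1\le12\qquad\hbox{or}\qquad k_2/k_1\ge13.\label{ratio}
\end{equation}
\end{itemize}
In $AdS_3$ a tachyon means a state violating the Breitenlohner--Freedman (BF) bound. In the throat it means a delta-normalizable state of negative mass squared. We work at string tree level. We do not address loop potentials for massless fields, non-perturbative decays, or states localized at the strongly coupled end of the throat.

In section 2 we describe the coset and its Hilbert space, and in section 3 the ten-dimensional vacua. Statement (iii) is derived in section 4, and (i), (ii) in section 5. Section 6 contains an independent one-loop check of the mass formula.

\section{The Supersymmetric GMM Model}

The supersymmetric $SU(2)$ WZW model at level $k\ge2$ consists of three free fermions and a bosonic model at level $k-2$. The latter has characters $\chi_l$, $l=0,\dots,k-2$, with lowest weights $l(l+2)/4k$. The coset by $U(1)$ is the $N=2$ minimal model, whose characters are defined by
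\begin{equation}
\chi_l\,\Theta_{s,2}=\sum_{m\in Z_{2k}}\chi^{l,s}_m(\tau)\,\Theta_{m,k},\qquad
\Theta_{m,k}(\tau,z)=\sum_{r\in Z+\frac{m}{2k}}e^{2\pi ik(\tau r^2+zr)} .
\end{equation}
We shall use the following standard properties \cite{gepner}.
\begin{itemize}
\item[(a)] The sector $(l,m,s)$ is empty unless $l+m+s$ is even. The values $s=0,2$ give NS states of even and odd fermion number, and $s=\pm1$ give R states.
\item[(b)] The sectors $(l,m,s)$ and $(k-2-l,\,m+k,\,s+2)$ are isomorphic.
\item[(c)] For $|m|\le l$ the sectors $(l,m,0)$ and $(l,m,2)$ form one irreducible $N=2$ module. Its primary lies in $(l,m,0)$ and has weight $[l(l+2)-m^2]/4k$.
\end{itemize}
Let us find the odd NS states of weight below $\frac12$. Choose $m$ modulo $2k$ so that $\mu=|m|\le k$, and put $u=l+1$. If $\mu<u$, all states of $(l,m,2)$ are descendants by (c), so their weights are at least $\frac12$. Otherwise $\delta=\mu-u$ is odd and positive, and (b) maps $(l,m,2)$ to a sector with $s=0$ in the range of (c). The only candidate is then the primary, whose weight is
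\begin{equation}
\frac{(k-u)^2-1-(k-\mu)^2}{4k}=\frac{\delta(2k-2u-\delta)-1}{4k},\qquad 1\le\delta\le k-u .\label{odd}
\end{equation}
In the indicated range this is an increasing function of $\delta$.

It is convenient to treat $T^{p,q}$ as a member of a larger class. Take a supersymmetric torus $T^d$ with Narain lattice $\Gamma$. A vector $\gamma=(\gamma_L,\gamma_R)$ has norm $\gamma^2=\gamma_L^2-\gamma_R^2\in2Z$ and weights $(\frac12\gamma_L^2,\frac12\gamma_R^2)$. Suppose that $\Gamma$ contains a purely left-moving vector $F_1$ and a purely right-moving vector $F_2$ with
\begin{equation}
F_1^2=2k_1,\qquad F_2^2=-2k_2 .
\end{equation}
Consider the coset
\begin{equation}
M_\Gamma=\frac{SU(2)_{k_1}\times SU(2)_{k_2}\times T^d}{U(1)\times U(1)},
\end{equation}
where the gauged charges are $2\bar J^3_1-\gamma\cdot F_1$ and $2J^3_2-\gamma\cdot F_2$. Each $U(1)$ has equal left and right levels and there is no mixed anomaly. Each $SU(2)$ is gauged from one side only, as in \cite{gmm}, so the action is free and the dilaton is constant. The target space is a homogeneous $T^d$ bundle over $S^2\times S^2$. The winding and momentum components of the $F_i$ are its Chern numbers and fluxes. Closely related heterotic constructions appear in \cite{het}.

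As in any abelian coset \cite{qs}, gauging removes the $U(1)$ current algebras and matches their charges, while large gauge transformations shift $\gamma$ by $F_i$. The sectors of the theory are thus
\begin{equation}
\Big[(l_1)\otimes(l_2,m_2,s)\otimes\gamma_L^\perp\Big]\otimes
\overline{\Big[(l_2)\otimes(l_1,m_1,\bar s)\otimes\gamma_R^\perp\Big]},\qquad m_i=\gamma\cdot F_i ,\label{H}
\end{equation}
with $\gamma\in\Gamma/(ZF_1+ZF_2)$. Here $(l_i)$ is an affine module at level $k_i-2$, and $\gamma^\perp$ is the part of $\gamma$ orthogonal to $F_1,F_2$. It is the momentum of the $d-1$ remaining bosons. Each side also has $d+2$ free fermions. The central charge is $\frac32(4+d)-6/k_1-6/k_2$.

For $d=1$ write $\gamma=(t,w)$, with momentum $t$, winding $w$ and $\gamma^2=2tw$. At radius squared $\alpha'p'/p$ the vectors $F_1=(p',p)$ and $F_2=(-q',q)$ have the required properties, and
\begin{equation}
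m_1=tp+wp',\qquad m_2=tq-wq',\qquad\gamma^\perp=0 .\label{d1}
\end{equation}
Gauging the circle away leaves $SU(2)\times SU(2)/U(1)$, divided by a freely acting cyclic group if $p,q$ have a common factor. This is the model (\ref{bg}). In particular, the even ground states with $w=0$ have
\begin{equation}
h=\bar h=\sum_i\frac{l_i(l_i+2)-m_i^2}{4k_i}+\frac{t^2p}{4p'},
\end{equation}
which are the eigenvalues of $-\frac{\alpha'}{4}\nabla^2$ in the metric (\ref{bg}).

\section{Ten-dimensional vacua from GMM model}

In \cite{pzt} the central charge was balanced by the space $W_{4,2}$, with metric proportional to
\begin{equation}
dr_1^2+\sinh^2r_1\,d\phi_1^2+Q^2(dr_2^2+\sinh^2r_2\,d\phi_2^2)-(dt+\cosh r_1\,d\phi_1+Q\cosh r_2\,d\phi_2)^2 .
\end{equation}
The time coordinate which is regular at $r_i=0$ is $t+\phi_1+Q\phi_2$. Keep it fixed and take $r_1=r_2=r$, $\phi_1=q\sigma$, $\phi_2=p\sigma$. This curve is closed even on the universal cover. Its tangent has norm $2q^2(\cosh r-1)(3-\cosh r)$, so it is timelike for $\cosh r>3$. The same phenomenon was noticed for the Einstein metric on $W_{4,2}$ in \cite{bsv}.

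We shall use instead, for $d\le3$, the causal backgrounds
\begin{equation}
AdS_3\times M_\Gamma\times T^{3-d},\qquad R^{1,4-d}\times R_\phi\times M_\Gamma,\qquad
\frac1k=\frac1{k_1}+\frac1{k_2}.\label{vac}
\end{equation}
The first contains the supersymmetric $SL(2,R)$ model at level $k$, of radius $L=\sqrt{\alpha'k}$. Like the background of \cite{pzt}, it is homogeneous and has constant dilaton. The second has the linear dilaton $\Phi=-\phi/\sqrt{\alpha'k}$. In both cases the non-compact factor adds $6/k$ to the central charge, so that $c=15$.

To define the GSO projection, note that on each side two of the eight transverse fermions belong to the minimal model and six are free. Before gauging, the sum over their spin structures is
\begin{equation}
{\cal J}(\tau,z)=\frac{\vartheta_3(z)\vartheta_3^3(0)-\vartheta_4(z)\vartheta_4^3(0)-\vartheta_2(z)\vartheta_2^3(0)}{2\eta^4}
=\frac{\vartheta_1^4(z/2)}{\eta^4},
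\end{equation}
where $z$ couples to $J^3$. Define functions $\Xi^l_m$ at each level $k_i$ by
\begin{equation}
\chi_l(\tau,z)\,{\cal J}(\tau,z)=\sum_{m\in Z_{2k_i}}\Xi^l_m(\tau)\,\frac{\Theta_{m,k_i}(\tau,z)}{\eta}.\label{Xi}
\end{equation}
Each $\Xi^l_m$ is a sum of products of $\chi^{l,s}_m$ with $SO(6)_1$ characters. It counts NS states of odd total fermion number with a plus sign, and R states of one chirality with a minus sign. Similarly, expand the torus partition function with chemical potentials for the $\gamma\cdot F_i$:
\begin{equation}
Z_\Gamma=\sum_{m_1,m_2}K_{m_1m_2}\,\frac{\Theta_{m_1,k_1}(\tau,z)}{\eta}\;\overline{\Big(\frac{\Theta_{m_2,k_2}(\tau,z')}{\eta}\Big)} .\label{K}
\end{equation}
Then $K_{m_1m_2}$ counts the states of the $d-1$ bosons in (\ref{H}) with $\gamma\cdot F_i=m_i$ modulo $2k_i$. The projected partition function of the throat, per unit volume, is
\begin{equation}
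Z=\big(\sqrt{\tau_2}\,|\eta|^2\big)^{d-4}\sum_{l_1,l_2,m_1,m_2}K_{m_1m_2}\;\chi_{l_1}\Xi^{l_2}_{m_2}\;\overline{\chi_{l_2}\Xi^{l_1}_{m_1}} .\label{Z}
\end{equation}
The $AdS_3$ fermions are free, so the same projection defines the first vacuum in (\ref{vac}).

The function (\ref{Z}) is modular invariant. To see this, let $\sigma_i$ and $\rho_i$ be the unitary representations by which $\chi_{l_i}$ and $\Theta_{m,k_i}/\eta$ transform. Up to the usual Gaussian factors in $z$, which match on the two sides of (\ref{Xi}) and (\ref{K}), $Z_\Gamma$ is invariant and ${\cal J}$ changes only by the phase $e^{2\pi i/3}$ under $\tau\to\tau+1$. The $\Theta_{m,k}$ are linearly independent functions of $z$. Hence $\Xi^{l_i}_{m_i}$ transforms in $\sigma_i\otimes\bar\rho_i$ times that phase, and $K$ transforms in $\bar\rho_1\otimes\rho_2$. In (\ref{Z}) every index is contracted with its conjugate, and the phase cancels between the two sides.

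The $T^{p,q}$ vacua have no supersymmetry. A left-moving supercharge would require a left-moving R field paired with the right-moving identity, of even fermion number. In (\ref{H}) this means $l_2=0$ and $(l_1,m_1,\bar s)=(0,0,0)$. Shifting $\gamma$ by a multiple of $F_1$ we have $tp+wp'=0$, hence $tq+wq'=0$, and so $m_2=2tq$ is even. By (a), $s$ is then even, and no such R field exists. The argument for a right-moving supercharge is the same.

It remains to express the tachyon condition in terms of the internal weights $(h,\bar h)$. The $AdS_3$ spectrum consists of discrete representations with real $j$, continuous ones with $j=\frac12+i\nu$, and their spectral flows \cite{gks,mo}. In a flowed sector the mass-shell condition is linear in the energy and determines a real value of it. States violating the BF bound are the solutions with $\nu\ne0$ in the unflowed sector. At oscillator level $N$ the NS mass-shell conditions in the two backgrounds are
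\begin{equation}
\frac{\nu^2}{k}+N+h+\frac1{4k}-\frac12=0,\qquad
\frac{\alpha'M^2}{4}=\frac{\alpha'p_\phi^2}{4}+N+h+\frac1{4k}-\frac12 ,
\end{equation}
and similarly for the right-movers. In an R sector $h+\frac1{4k}-\frac12$ is replaced by $h-c_{\rm int}/24$, which is non-negative by unitarity. A tachyon must therefore be an NS-NS state with $N=\bar N=0$. By the GSO projection its internal part is odd on both sides. Thus in either background a tachyon exists precisely when there is such an internal state with
\begin{equation}
h=\bar h<\frac12-\frac1{4k_1}-\frac1{4k_2}.\label{tach}
\end{equation}
A state with $h<\frac12$ is automatically superconformal primary, so the remaining physical state conditions hold.

\section{Tachyons on torus bundles}

Let us call an NS-NS state of $M_\Gamma$ {\it light} if it is odd on both sides and $h,\bar h<\frac12$. It can contain no free fermion or oscillator excitation, so its fermion numbers come from the minimal models. Choose $\gamma$ with $\mu_i=|\gamma\cdot F_i|\le k_i$, and put $u_i=l_i+1$ and $\delta_i=\mu_i-u_i$. By (\ref{odd}) the $\delta_i$ are odd and positive, and
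\begin{align}
h&=\frac{u_1^2-1}{4k_1}+\frac{\delta_2(2k_2-2u_2-\delta_2)-1}{4k_2}+\frac12(\gamma_L^\perp)^2,\nonumber\\
\bar h&=\frac{u_2^2-1}{4k_2}+\frac{\delta_1(2k_1-2u_1-\delta_1)-1}{4k_1}+\frac12(\gamma_R^\perp)^2 .\label{hh}
\end{align}
All terms here are non-negative. Using
\begin{equation}
\gamma_L^2=\frac{\mu_1^2}{2k_1}+(\gamma_L^\perp)^2,\qquad\gamma_R^2=\frac{\mu_2^2}{2k_2}+(\gamma_R^\perp)^2,\label{split}
\end{equation}
we can also write
\begin{equation}
h=\frac{\delta_2}{2}+\frac{\gamma_L^2}{2}+\sum_i\frac{u_i^2-1-\mu_i^2}{4k_i},\qquad
\bar h=\frac{\delta_1}{2}+\frac{\gamma_R^2}{2}+\sum_i\frac{u_i^2-1-\mu_i^2}{4k_i}.\label{hh2}
\end{equation}
Hence $h-\bar h$ is an integer, and for a light state
\begin{equation}
h=\bar h,\qquad\gamma^2=\delta_1-\delta_2 .\label{lm}
\end{equation}
The spectator torus in (\ref{vac}) can only raise both weights, so it may be ignored in solving (\ref{tach}).

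We first dispose of the states with $\delta_2\ge3$; those with $\delta_1\ge3$ are treated by exchanging the two sides. By monotonicity in $\delta_2$, the condition $h<\frac12$ gives $3(2k_2-2u_2-3)-1<2k_2$. The condition $\bar h<\frac12$ gives $u_2^2-1<2k_2$. Together with $\mu_2\le k_2$ we have
\begin{equation}
u_2^2-1<2k_2<3u_2+5,\qquad k_2\ge u_2+\delta_2\ge u_2+3 .
\end{equation}
The first pair of inequalities implies $u_2\le4$, and the only solutions are
\begin{equation}
\delta_2=3,\qquad(k_2,u_2)=(5,2),\ (6,3),\ (8,4).\label{spor}
\end{equation}
None of these is a tachyon. For $(8,4)$ one has $\bar h+\frac1{4k}\ge u_2^2/4k_2=\frac12$. For the other two, (\ref{tach}) and (\ref{hh}) would require
\begin{equation}
\frac{u_1^2}{4k_1}+\frac{9}{4k_2}<\frac12,\qquad\frac{u_2^2}{4k_2}<\frac{2u_1+1}{4k_1},
\end{equation}
where the second inequality uses $\delta_1\ge1$. Eliminating $k_1$ gives
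\begin{equation}
\frac{2u_1+1}{u_1^2}>\frac{u_2^2}{2k_2-9}.
\end{equation}
The right side is $4$ or $3$, while the left side is at most $3$.

Every tachyon therefore has $\delta_1=\delta_2=1$, and by (\ref{lm}) its charge $\gamma$ is null. Conversely, for any null $\gamma$ with $2\le\mu_i\le k_i$ the sector $l_i=\mu_i-2$ occurs in (\ref{Z}). It contains an $SU(2)\times SU(2)$ multiplet of spins $(\frac{\mu_1}2-1,\frac{\mu_2}2-1)$, odd on both sides, with
\begin{equation}
h=\bar h=\frac12+\frac{\gamma_L^2}{2}-\frac{\mu_1}{2k_1}-\frac{\mu_2}{2k_2}.\label{hnull}
\end{equation}
We conclude that {\it the vacua (\ref{vac}) have a tachyon if and only if some $\gamma\in\Gamma$ satisfies}
\begin{equation}
\gamma^2=0,\qquad2\le\mu_i=|\gamma\cdot F_i|\le k_i,\qquad
\gamma_L^2<\frac{2\mu_1-1}{2k_1}+\frac{2\mu_2-1}{2k_2}.\label{crit}
\end{equation}

This condition is very restrictive. Since $\gamma_L^2=\gamma_R^2$, eq.~(\ref{split}) shows that $\gamma_L^2\ge\mu_i^2/2k_i$ for both values of $i$. Inserting the two bounds in (\ref{crit}) we get
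\begin{equation}
\frac{(\mu_2-1)^2}{2\mu_1-1}<\frac{k_2}{k_1}<\frac{2\mu_2-1}{(\mu_1-1)^2}.\label{win}
\end{equation}
This interval is non-empty only if
\begin{equation}
\Big(1-\frac1{\mu_1}\Big)^2+\Big(1-\frac1{\mu_2}\Big)^2<1 .\label{circle}
\end{equation}
For $2\le\mu_1\le\mu_2$ there are seven solutions, with the following intervals (\ref{win}):
\begin{equation}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccccc}
(\mu_1,\mu_2)&(2,2)&(2,3)&(2,4)&(2,5)&(2,6)&(2,7)&(3,3)\\ \hline
k_2/k_1&(\frac13,3)&(\frac43,5)&(3,7)&(\frac{16}3,9)&(\frac{25}3,11)&(12,13)&(\frac45,\frac54)
\end{array}\label{seven}
\end{equation}
The solutions with $\mu_1>\mu_2$ give only ratios below $1$. For $k_2\ge k_1$ the intervals cover $[1,11)\cup(12,13)$. Hence when (\ref{ratio}) holds there is no tachyon for any $\Gamma$, any $F_i$ and any value of the Narain moduli keeping the $F_i$ chiral.

To show that (\ref{ratio}) is also necessary, take $d=3$ and write $\Gamma$ as a sum of three circle lattices, with
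\begin{equation}
F_1=(k_1,1)\oplus0\oplus0,\qquad F_2=0\oplus(-k_2,1)\oplus0 .
\end{equation}
The moduli are the splittings of the orthogonal complement $R^{2,2}$ of $F_1,F_2$ into left and right parts. The diagonal splitting gives $AdS_3\times S^3\times S^3\times S^1$ \cite{efgt}. The others form a four-parameter family of current-current deformations of it, which preserve one left and one right $SU(2)$. Eq.~(\ref{crit}) gives the exact stability region of this family.

If $k_2\ge k_1$ and (\ref{ratio}) fails, then $k_2/k_1$ lies in the interval of some pair $(2,\mu)$ in (\ref{seven}). Here $\mu\le k_2$, because $k_2\ge2$ and $k_2>\frac23(\mu-1)^2$. The vector $\gamma=(2,0)\oplus(\mu,0)\oplus0$ is null and has $(\mu_1,\mu_2)=(2,\mu)$. If $\gamma^\perp$ is not null, we can choose the moduli so that it is purely left-moving or purely right-moving. If it is null, we can boost both of its components as close to zero as we like. In either case $\gamma_L^2$ reaches or approaches $\max_i(\mu_i^2/2k_i)$. By (\ref{win}) the inequality in (\ref{crit}) then holds in an open region of the moduli space. This proves (iii).

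\section{Light states on $T^{p,q}$}

For $d=1$ we can find all light states, whether tachyonic or not. Now $\gamma^\perp=0$, and (\ref{lm}) reads
\begin{equation}
\frac{\mu_1^2}{k_1}-\frac{\mu_2^2}{k_2}=2(\delta_1-\delta_2).\label{lm1}
\end{equation}
In the three cases (\ref{spor}) one has $\mu_2^2/k_2=5,\ 6,\ 49/8$. If also $\delta_1=3$, then (\ref{lm1}) forces $(k_1,u_1)=(k_2,u_2)$. Eq.~(\ref{hh}) gives $h=\frac{11}{20},\frac23,\frac{29}{32}$, so the state is not light. If $\delta_1=1$, then (\ref{lm1}) gives
\begin{equation}
\frac{\mu_1^2k_2}{\mu_2^2k_1}=\frac15,\quad\frac13,\quad\frac{17}{49}.
\end{equation}
This is impossible, since $k_2/k_1=q^2/p^2$ is the square of a rational number. The case $\delta_1=3$, $\delta_2=1$ is excluded in the same way.

Every light state thus has $\delta_1=\delta_2=1$ and $tw=0$. By (\ref{d1}), $(\mu_1,\mu_2)$ is an integer multiple of $(p,q)$ or of $(p',q')$, and $\gamma_L^2=\mu_1^2/2k_1=\mu_2^2/2k_2$. Eq.~(\ref{hnull}) becomes
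\begin{equation}
h=\frac12+\frac{\mu_1^2}{4k_1}\Big(1-\frac2{\mu_1}-\frac2{\mu_2}\Big).\label{hT}
\end{equation}
The corresponding $AdS_3$ scalar has $m^2L^2=4j(j-1)=4k(h-\frac12)$, that is,
\begin{equation}
m^2L^2=\frac{\mu_1\mu_2\,(\mu_1\mu_2-2\mu_1-2\mu_2)}{\mu_1^2+\mu_2^2}.\label{mass}
\end{equation}
The levels have dropped out, so these masses receive no $\alpha'$ corrections.

The state is light when $1/\mu_1+1/\mu_2>\frac12$. Since $2\le\mu_1\le\mu_2$, the solutions are
\begin{equation}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
(\mu_1,\mu_2)&(2,\mu)&(3,3)&(3,4)&(3,5)\\ \hline
m^2L^2&-\frac{8\mu}{\mu^2+4}&-\frac32&-\frac{24}{25}&-\frac{15}{34}
\end{array}\label{light}
\end{equation}
The BF bound $m^2L^2\ge-1$ fails exactly for the seven pairs in (\ref{seven}).

It remains to decide when these multiplets occur. Some multiple of $(p,q)$ belongs to (\ref{seven}) exactly when $(p,q)$ is in the list (\ref{ten}). Some multiple belongs to (\ref{light}) exactly when $p\le2$, or $p=3$ and $q\le5$. In each such case the required state exists. For $p\ge2$ take $t=1$. For $p=1$ take $t=2$, which is allowed because then $p'=k_1\ge2$ and $q'\ge p'$. In both cases $2\le\mu_i\le k_i$.

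Winding states add nothing. Each of the two sets of pairs just described contains, with any of its members, all smaller integer pairs of the same ratio. So if $(p',q')$ belongs to one of the sets, then so does $(p,q)$. Together with section 3 this proves (i). The light states are the bottom components of the relevant superconformal multiplets allowed by the GSO projection, so (ii) follows as well.

For example, the conifold base $T^{1,1}$ is unstable at every level, while its quotients $T^{n,n}$ are tachyon-free for $n\ge4$. Among the simply connected spaces only $(1,1)$, $(1,2)$, $(1,3)$, $(2,3)$, $(2,5)$ and $(2,7)$ are unstable. All the others give non-supersymmetric tachyon-free vacua whose curvature can be made arbitrarily small.

\section{Check of the mass formula}

Since (\ref{mass}) does not depend on the levels, it should also follow from the one-loop $\beta$-function. For a transverse traceless perturbation $\epsilon_{AB}$ of $G+B$, the linearized equation is \cite{lee}
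\begin{equation}
-D^2\epsilon_{AB}-2R^+_{ACBD}\,\epsilon^{CD}=m^2\epsilon_{AB}.\label{lich}
\end{equation}
Here $D$ acts on the first index with the connection $\Omega^+$ and on the second with $\Omega^-$, where $\Omega^\pm_{AB}=\Omega_{AB}\pm\frac12H_{ABC}e^C$, and $R^+$ is the curvature of $\Omega^+$.

Let $e^1,e^2$ and $e^3,e^4$ be orthonormal frames on the two spheres, and let $e^5$ be the unit form along $\xi$. With $a=2/\sqrt{\alpha'k_1}$ and $b=2/\sqrt{\alpha'k_2}$ we have
\begin{equation}
de^5=-a\,e^{12}-b\,e^{34},\qquad H=e^5\wedge(a\,e^{12}-b\,e^{34}).
\end{equation}
The connection $\Omega^+$ preserves the $12$ plane and $\Omega^-$ preserves the $34$ plane. In terms of the spin connections $\bar\Omega$ of the spheres,
\begin{equation}
\Omega^+_{12}=\bar\Omega_{12}+a\,e^5,\qquad\Omega^-_{34}=\bar\Omega_{34}+b\,e^5,\qquad R^+_{1234}=-ab .
\end{equation}
Consider the mode
\begin{equation}
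\epsilon=Y\,(e^1-ie^2)\otimes(e^3-ie^4),\qquad Y\propto e^{ity},
\end{equation}
whose momentum along $e^5$ is $x=\frac12\mu_1a=\frac12\mu_2b$. The covariant momentum along the fibre is $x-a-b$. On the two spheres $Y$ sees the magnetic fields $a(x-a)$ and $b(x-b)$. The lowest Landau level has spins $\frac12\mu_i-1$ and obeys $(D_1-iD_2)Y=(D_3-iD_4)Y=0$, so the mode is transverse. The curvature term in (\ref{lich}) contributes $-2ab$, and therefore
\begin{equation}
m^2=a(x-a)+b(x-b)+(x-a-b)^2-2ab=x(x-a-b).
\end{equation}
With $L^2=4/(a^2+b^2)$ this is exactly (\ref{mass}).

\end{document}
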